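# When Feedback Gives Every User of the $K$-user Interference Channel Half of Its Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $K$-user interference channels with fixed gains and a rate-limited feedback link from each receiver to its own transmitter. The symmetric rate cannot exceed half of the interference-free rate, and we determine when half is attainable. Each user defines a plane, spanned by its input and its output regarded as linear forms in all the inputs. For $K\ge5$ and every Gaussian channel outside an explicit algebraic hypersurface, each user can have $1/2$ degree of freedom if and only if no output can be obtained from these planes by sums and intersections. When this condition holds, a two-slot scheme with $\frac14\log\mathsf{SNR}$ bits of feedback suffices. When it fails, as it does for rational gains, unlimited feedback is not enough. The underlying upper bound holds for every channel matrix and every feedback rate. For the deterministic model, we also characterize the minimum feedback rate exactly. For the Gaussian model, we compute this minimum for two families of channels. In particular, the symmetric channel with $K\ge4$ users and a rational cross gain needs exactly $\frac1{4K}\log\mathsf{SNR}$ bits.

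## I. Introduction

The two-user Gaussian interference channel (IC) is understood to within a few bits, both without feedback [2] and with perfect feedback [3]. Rate-limited feedback was studied in [4]. For more users, most results on feedback concern the symmetric channel, in which all cross gains are equal. Perfect feedback was treated in [5], and rate-limited feedback by Ashraphijuo, Aggarwal and Wang [1]. When the direct and cross links have comparable strength, [1] uses the no-feedback scheme of [6], whose guarantee excludes an outage set of gains. That paper ends by asking whether feedback shrinks this set.

The outage set is one instance of a general phenomenon. Without feedback, interference alignment [7] gives each user $1/2$ degree of freedom (DoF) for almost every constant channel matrix [8]. It cannot do so for a fully connected rational matrix with $K\ge3$ [9]. A condition that is sufficient for all matrices and necessary for almost all is given in [10].

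Feedback does not raise the value $1/2$ [11], but it may remove the exceptional matrices. Two-slot linear feedback schemes were studied in [12], [13]. For three users they align the interference exactly, whether or not the gains are rational [13]. Related schemes for three and four users with richer interaction appear in [14]. Behind the question in [1] there are therefore two broader ones. On which channels can feedback give every user $1/2$ DoF, and how much feedback does this take?

In this paper, we prove the following.

1. For every channel matrix and every feedback rate, an upper bound on the symmetric capacity can be read off from a computation with subspaces (Theorems 1 and 3).
2. For $K\ge5$ and every Gaussian channel in general position, this bound is the only obstruction to $1/2$ DoF (Theorem 4). In particular, the loss at rational gains survives perfect feedback, in contrast to the three-user case.
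3. For the deterministic channel in general position, the minimum feedback rate equals an explicit infimum over subspaces (Theorem 2). Nonlinear codes cannot lower it.
4. In the Gaussian model, the minimum feedback rate can equal $\frac1{4d}\log\mathsf{SNR}$ for any integer $d\ge1$. For the real symmetric channel with $K\ge4$ and a rational cross gain, it is $\frac1{4K}\log\mathsf{SNR}$ (Theorem 5). This answers the question of [1] for fixed gains.

The upper bound starts from the observation that a receiver which has decoded its message knows everything its transmitter knows. Its scalar output thus carries the entropy of a whole plane of linear forms. At half rate, each such plane has the least entropy its dimension allows, and submodularity passes this property to sums and intersections. If an output itself arises in this way, it has too little entropy.

The matching scheme is additive, but in general not linear over the reals. For example, suppose that the channel matrix has entries in $\mathbb Q(\sqrt2)$ and satisfies $\mathbf H\bar{\mathbf H}=I$, where the bar replaces $\sqrt2$ by $-\sqrt2$. In the second slot, let each transmitter send the conjugate of what its receiver heard in the first. Each receiver then hears the conjugate of its own symbol, free of interference. We show that a substitute for conjugation exists whenever the upper bound permits.

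Section II treats the deterministic model and introduces the geometry. Section III treats the Gaussian model, and Section IV concludes. Two proofs are deferred to the appendices. Logarithms are to base 2.

## II. Deterministic Model

### A. System Model and Problem Formulation

Let $\mathbb F$ be a field with $q$ elements, and put $\ell=\log q$. At time $t$, receiver $k$ observes
$$Y_k[t]=\sum_{j=1}^K h_{kj}X_j[t].$$
The matrix $\mathbf H=(h_{kj})$ is fixed and known to all nodes. We assume throughout that each row has a nonzero off-diagonal entry.

A code of length $n$ has independent uniform messages $W_1,\dots,W_K$, each of rate $R$. After time $t$, receiver $k$ sends its transmitter a function of $Y_k[1],\dots,Y_k[t]$. The whole feedback sequence on each link takes at most $2^{nC_{FB}}$ values, and $C_{FB}=\infty$ is allowed. The input $X_k[t]$ is a function of $W_k$ and the earlier feedback on link $k$. The symmetric capacity $C_{sym}$ is the supremum of the rates achievable with vanishing average error probability.

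The remaining definitions apply over any field. Let $L$ be the space of row vectors of length $K$, and write $\langle\cdot\rangle$ for span or row space. Let $x_k$ be the $k$th unit row and $y_k$ the $k$th row of $\mathbf H$. We call $\langle x_k\rangle$ an *input line*, $\langle y_k\rangle$ an *output line*, and
$$P_k=\langle x_k,y_k\rangle$$
the *plane* of user $k$.

A *formula* is an expression built from planes and input lines by the operations $+$ and $\cap$. It has *type* $(N,N')$ if it contains $N$ occurrences of planes and $N'$ occurrences of input lines. Let $\mathcal L$ be the set of values of formulas with $N'=0$. Thus $\mathcal L$ is the lattice of subspaces generated by $P_1,\dots,P_K$.

Put $m=\lfloor K/2\rfloor$ and $P_A=\sum_{k\in A}P_k$. For $K\ge5$, we say that $\mathbf H$ is in *general position* if the following two conditions hold.

- **(G1)** $\dim P_A=\min\{2|A|,K\}$ for every set $A$ of users.
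- **(G2), $K$ odd.** $P_k\cap P_A\cap P_B=0$ whenever $A$ and $B$ are distinct $m$-element sets not containing $k$.
- **(G2), $K$ even.** Using (G1), choose $2\times K$ basis matrices $\xi_1,\dots,\xi_m$ of $P_1,\dots,P_m$ such that
$$P_{m+1}=\langle\xi_1-\xi_2-\dots-\xi_m\rangle,\qquad P_{m+2}=\langle\xi_1-a_2\xi_2-\dots-a_m\xi_m\rangle .$$
The $2\times2$ matrices $a_j$ are determined up to common conjugation. We require $\det(a_2a_3-a_3a_2)\ne0$.

Over $\mathbb R$, these conditions hold outside the zero set of a nonzero polynomial in the gains (Appendix A).

### B. Results for the Deterministic Model

We begin with the upper bound, which does not assume general position. We read $N'C_{FB}$ as zero when $N'=0$.

**Theorem 1.** *For every $\mathbf H$, $C_{sym}\le\ell/2$. If some output line is the value of a formula of type $(N,N')$, then*
$$C_{sym}\le\frac{N\ell+N'C_{FB}}{2N+1}.$$

*Proof.* Fix a reliable code, and let $X$ be its $K\times n$ input matrix. For a subspace $V\subseteq L$ with basis matrix $B_V$, put $\rho(V)=\frac1nH(B_VX)$. Up to terms that vanish as $n\to\infty$, we have
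$$\rho(V)\ge R\dim V,\tag{1}$$
$$\rho(P_k)\le\rho(\langle y_k\rangle)\le\ell,\tag{2}$$
$$\rho(\langle x_k\rangle)\le R+C_{FB},\tag{3}$$
$$\rho(V+V')+\rho(V\cap V')\le\rho(V)+\rho(V').\tag{4}$$

To prove (1), choose a set $J$ of $K-\dim V$ users whose input lines span $L$ together with $V$. The messages $W_J$ and the array $B_VX$ determine $X$, by induction on time. Indeed, the past inputs give the past feedback, hence $X_J[t]$, and then $B_VX[t]$ gives all of $X[t]$. So they determine all outputs, and Fano's inequality for the messages outside $J$ gives (1).

Inequality (2) holds because $X_k$ is a function of $W_k$ and $Y_k$, and $W_k$ can be decoded from $Y_k$. Inequality (3) holds because $X_k$ is a function of $W_k$ and the feedback. Inequality (4) is submodularity of entropy.

By (1) and (2), $2R\le\ell$. Now define the *excess*
$$e(V)=\rho(V)-R\dim V .$$
It is nonnegative by (1), and it satisfies (4). Therefore $e(V+V')$ and $e(V\cap V')$ are both at most $e(V)+e(V')$. Since $e(P_j)\le\ell-2R$ and $e(\langle x_j\rangle)\le C_{FB}$, the value $V$ of a formula of type $(N,N')$ satisfies
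$$e(V)\le N(\ell-2R)+N'C_{FB}.\tag{5}$$
On the other hand, (1) and (2) give $\rho(\langle y_k\rangle)\ge2R$, so $e(\langle y_k\rangle)\ge R$. Combining this with (5) proves the theorem. ∎

For example, let $K=5$ and suppose that the line $P_1\cap(P_2+P_3)$ is $\langle y_1\rangle$. Then $C_{sym}\le3\ell/7$, even with unlimited feedback.

To use Theorem 1 in general, we need to know $\mathcal L$. In general position it is a projective geometry. The following lemma is proved in Appendix A.

**Lemma 1.** *Let $K\ge5$, and let $\mathbf H$ be in general position over a field $\mathbb F$. There exist $r\in\{1,2\}$, matrices $\xi_1,\dots,\xi_s$ of size $r\times K$ whose rows together form a basis of $L$, and a division ring $\mathbb D$ of $r\times r$ matrices over $\mathbb F$, with these properties.*

1. *Every row space $\langle\sum_ia_i\xi_i\rangle$ with all $a_i\in\mathbb D$ belongs to $\mathcal L$, and each $P_k$ is a sum of such row spaces.*
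2. *If $r=1$, then $\mathbb D$ is a subfield of $\mathbb F$, and $\mathcal L$ consists exactly of the subspaces spanned by $\mathbb D$-combinations of the $\xi_i$.*
3. *If $\mathbb F$ is finite, we may take $r=1$. If $\mathbb F=\mathbb R$ and $\mathbf H$ is rational, then $\mathcal L$ consists of all rational subspaces.*

Return to a finite field, with $r=1$. For a $\mathbb D$-subspace $U\subseteq\mathbb F^n$ and a row $f=\sum_ic_i\xi_i$, put
$$f(U)=c_1U+\dots+c_KU.$$
Each $P_k$ has a basis over $\mathbb D$, so $|f(U)|\le|U|^2$ for $f\in P_k$. Call $U\ne0$ *admissible* if $|y_k(U)|=|U|^2$ for every $k$. Equivalently, if all $\xi_iX$ lie in $U$ and $y_kX=0$, then $x_kX=0$. In particular, nonzero $\mathbb D$-subspaces of an admissible space are admissible. Define
$$\beta^*=\inf_{n,\ U\text{ admissible}}\ \max_k\ \frac{\log|x_k(U)|-\log|U|}{2\log|U|},\tag{6}$$
with $\beta^*=\infty$ if no admissible space exists.

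**Theorem 2.** *Let $K\ge5$, and let $\mathbf H$ be in general position over a finite field.*

1. *If some output line belongs to $\mathcal L$, then $\beta^*=\infty$, and $C_{sym}<\ell/2$ even with unlimited feedback. Otherwise $\beta^*\le1/2$.*
2. *If $C_{FB}>\beta^*\ell$, then $C_{sym}=\ell/2$. If $C_{FB}<\beta^*\ell$, then $C_{sym}<\ell/2$.*

*Proof.* If $\langle y_k\rangle\in\mathcal L$, then $|y_k(U)|=|U|$ for every $U$, and Theorem 1 applies. Otherwise each $y_k$ is proportional to $p_k+\psi_kp_k'$, where $p_k,p_k'$ is a basis of $P_k$ over $\mathbb D$ and $\psi_k\notin\mathbb D$. Let $\sigma(u)=u^{|\mathbb D|}$, whose fixed field is $\mathbb D$. The equations $u+\psi_kv=0$ and $\sigma(u)+\psi_k\sigma(v)=0$ imply $(\sigma(\psi_k)-\psi_k)\sigma(v)=0$, so $u=v=0$. Hence $\{(u,\sigma(u)):u\in\mathbb F\}$ is admissible, which proves part 1.

We now give the scheme for part 2. Its converse is proved in Appendix B.

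**Preparation.** Let $U\subseteq\mathbb F^n$ be admissible. Replacing $U$ by a Cartesian power preserves the ratio in (6), so we may take $|U|$ as large as we wish. Let $d$ be the largest integer with $q^d<|U|$.

There is an $\mathbb F$-linear map $G$ from $\mathbb F^n$ to $\mathbb F^d$ with $GU=\mathbb F^d$. Indeed, for a uniformly random $G$, each nontrivial additive character of $\mathbb F^d$ is trivial on $GU$ with probability $1/|U|$, and there are fewer than $|U|$ of them. Replace $U$ by a $\mathbb D$-subspace on which $G$ is bijective. This lowers $\log|U|$ by at most $\ell$.

For a $K\times d$ input matrix $X$, define the $K\times n$ matrix $X'$ by
$$\xi_iX'\in U,\qquad G(\xi_iX')=\xi_iX\qquad(1\le i\le K).$$
Put $Y=\mathbf HX$ and $Y'=\mathbf HX'$. If $p$ is a $\mathbb D$-combination of the $\xi_i$, then $pX'$ is the unique preimage in $U$ of $pX$. Since such rows span $P_k$, there are additive maps with
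$$X_k'=\mu_k(X_k)+\nu_k(Y_k),\qquad Y_k'=\gamma_k(X_k)+\delta_k(Y_k).\tag{7}$$

The row $X_k'$ ranges over $x_k(U)$, and $GX_k'=X_k$. So the image of $\nu_k$ is the kernel of $G$ on $x_k(U)$, and it has $|x_k(U)|/q^d$ elements. If $Y_k=Y_k'=0$, admissibility gives $X_k'=0$ and hence $X_k=0$. So $\gamma_k$ is injective. By a union bound, some $\mathbb F$-linear map $G'$ from $\mathbb F^n$ to $\mathbb F^{d+K}$ is injective on the image of every $\gamma_k$.

**First round.** Each transmitter sends $d$ fresh symbols $X_k$.

**Feedback.** Receiver $k$ returns $\nu_k(Y_k)$, using $\log|x_k(U)|-d\ell$ bits.

**Second round.** Transmitter $k$ computes $X_k'$ from (7) and sends $G'X_k'$.

**Decoding.** Receiver $k$ obtains $G'Y_k'$, subtracts $G'\delta_k(Y_k)$, and recovers $X_k$.

The scheme delivers $d$ symbols per user in $2d+K$ slots. As $d\to\infty$, its rate tends to $\ell/2$. Its feedback rate is asymptotically at most $\ell$ times the maximum in (6). ∎

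**Remark 1.** Over a prime field, $\mathbb D=\mathbb F$. So no channel in general position reaches $\ell/2$, whatever the feedback rate.

## III. Gaussian Interference Channel

### A. System Model and Problem Formulation

The gains are now real, and
$$Y_k[t]=\sum_{j=1}^Kh_{kj}X_j[t]+Z_k[t],$$
where the $Z_k[t]$ are independent standard Gaussians. Each input satisfies $\frac1n\sum_t\mathbb E\,X_k[t]^2\le\mathsf{SNR}$, with $\mathsf{SNR}\ge1$. Codes, planes, formulas and $\mathcal L$ are defined as in Section II.

In this section $\ell=\frac12\log\mathsf{SNR}$. With $C_{FB}=\beta\ell$, the symmetric DoF is
$$\mathsf{DoF}(\beta)=\limsup_{\mathsf{SNR}\to\infty}\frac{C_{sym}}{\ell}.$$
Our achievability results also hold with $\liminf$. Terms written $O(1)$ do not depend on $\mathsf{SNR}$, $C_{FB}$ or the code.

### B. Results for the Gaussian Model

#### 1) Overview

The upper bound carries over with a bounded loss.

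**Theorem 3.** *For every real $\mathbf H$, $C_{sym}\le\ell/2+O(1)$. If some output line is the value of a formula of type $(N,N')$, then*
$$C_{sym}\le\frac{N\ell+N'C_{FB}}{2N+1}+O(1).$$

Our main theorem says that, in general position, nothing else prevents half.

**Theorem 4.** *Let $K\ge5$, and let the real matrix $\mathbf H$ be in general position. The following are equivalent.*

1. *$\mathsf{DoF}(\infty)=1/2$.*
2. *$\mathsf{DoF}(1/2)=1/2$.*
3. *No output line belongs to $\mathcal L$.*

Statement 2 implies statement 1, and statement 1 implies statement 3, both by Theorem 3. The next subsection shows that statement 3 implies statement 2. Lemma 1 then gives the following consequence.

**Corollary 1.** *If $K\ge5$ and $\mathbf H$ is rational and in general position, then $\mathsf{DoF}(\infty)<1/2$.*

Almost every matrix has $1/2$ DoF per user [8]. So the DoF with perfect feedback is discontinuous at each of these rational matrices, and they form a dense set.

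#### 2) Proposed Achievability Scheme

Call an additive map $\Phi:\mathbb R^K\to\mathbb R^K$ *local* if, for each $k$, the pair $(x_k\Phi(X),y_k\Phi(X))$ depends only on $(x_kX,y_kX)$. Put $X'=\Phi(X)$, $Y=\mathbf HX$ and $Y'=\mathbf HX'$. A local map then satisfies (7) for some additive maps $\mu_k,\nu_k,\gamma_k,\delta_k$ on $\mathbb R$.

**Lemma 2.** *Let $K\ge5$, let $\mathbf H$ be in general position, and suppose that no output line belongs to $\mathcal L$. For every finite $\mathcal X\subset\mathbb R$, there is a local map for which every $\gamma_k$ is injective on $\mathcal X$.*

*Proof.* Local maps form a real vector space, and $\gamma_k(z)$ depends linearly on the map. A real vector space is not a finite union of proper subspaces. So it suffices, for a fixed $k$ and a fixed $z\ne0$, to find a local map with $\gamma_k(z)\ne0$.

Choose $X$ with $x_kX=z$ and $y_kX=0$. Let $V$ be the largest member of $\mathcal L$ that annihilates $X$. Then $x_k\notin V$. If $y_k$ were in $V$, we would have $\langle y_k\rangle=V\cap P_k\in\mathcal L$. Hence $y_k\notin V$, and there is a vector $X'$ annihilated by $V$ with $y_kX'\ne0$.

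Use the coordinates of Lemma 1, and regard $\mathbb R^r$ as a left vector space over $\mathbb D$. Suppose that $\sum_ia_i\xi_iX=0$ with $a_i\in\mathbb D$. Then $\langle\sum_ia_i\xi_i\rangle\subseteq V$, so $\sum_ia_i\xi_iX'=0$. The assignment $\xi_iX\mapsto\xi_iX'$ therefore extends to a $\mathbb D$-linear map $\phi$ of $\mathbb R^r$.

Define $\Phi$ by $\xi_i\Phi(v)=\phi(\xi_iv)$ for all $i$ and $v$. For $f=\sum_ia_i\xi_i$ with $a_i\in\mathbb D$, we have $f\Phi(v)=\phi(fv)$. Each plane is a sum of row spaces of such matrices $f$, so $\Phi$ is local. Finally, $\Phi(X)=X'$, so $\gamma_k(z)=y_kX'\ne0$. ∎

The map $\Phi$ is usually discontinuous. The receivers must therefore recover their noiseless outputs exactly before feeding anything back. The next lemma achieves this without any Diophantine assumption on the gains.

**Lemma 3.** *Let $\mathcal X\subset\mathbb R$ be finite, and let $\Phi$ be a local map with every $\gamma_k$ injective on $\mathcal X$. Put*
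$$\mathcal Y=\bigcup_k\{y_kX:X\in\mathcal X^K\},\qquad \mathcal B=(\mathcal Y-\mathcal Y)\cup\bigcup_k\gamma_k(\mathcal X-\mathcal X).$$
*If $M\ge|\mathcal B|\ge2$ and $M'\ge\max_k|\nu_k(\mathcal Y)|$, then*
$$\mathsf{DoF}(\beta)\ge\frac{\log|\mathcal X|}{2\log M}\qquad\text{for all }\ \beta\ge\frac{\log M'}{2\log M}.$$

*Proof.* Fix a small $\epsilon>0$, and let $T$ be the largest integer with $M^T\le\mathsf{SNR}^{1/2-\epsilon}$. Let $\sigma$ be the least nonzero absolute value in $\mathcal B$. For $\omega$ uniform on $[0,1]^T$ and a nonzero $b\in\mathcal B^T$, we have $\Pr(|\omega\cdot b|\le z)\le2z/\sigma$. By a union bound, we can fix $\omega$ such that
$$|\omega\cdot b|>\frac{\sigma}{4M^T}\qquad\text{for all nonzero }b\in\mathcal B^T.\tag{8}$$
Put $A=c\sqrt{\mathsf{SNR}}/T$. Since only finitely many symbol values occur, a small constant $c$ ensures the power constraint in both slots below.

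**Transmission in the first slot.** Transmitter $k$ has fresh symbols $X_k^1,\dots,X_k^T\in\mathcal X$, and it sends $A\sum_t\omega_tX_k^t$.

**Decoding and feedback.** Receiver $k$ hears $A\sum_t\omega_tY_k^t$ plus noise, where $Y^t=\mathbf HX^t$. By (8), the possible noiseless values are separated by at least $c\sigma\,\mathsf{SNR}^{\epsilon}/(4T)$, which tends to infinity. So the receiver recovers all the $Y_k^t$ with probability $1-o(1)$. It feeds back the values $\nu_k(Y_k^t)$, using at most $T\log M'$ bits.

**Transmission in the second slot.** Transmitter $k$ sends
$$A\sum_t\omega_t\big(\mu_k(X_k^t)+\nu_k(Y_k^t)\big).$$

**Decoding.** If all the feedback is correct, receiver $k$ hears $A\sum_t\omega_t(\gamma_k(X_k^t)+\delta_k(Y_k^t))$ plus noise. It subtracts the terms involving $Y_k^t$. By (8) and the injectivity of $\gamma_k$, it recovers its $T$ symbols with probability $1-o(1)$.

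Repeating these two slots creates a memoryless IC with input alphabet $\mathcal X^T$. Use independent uniform random codebooks on it, with each receiver decoding from its own symbol estimates. By Fano's inequality, this achieves $\frac12(1-o(1))T\log|\mathcal X|$ bits per original channel use. The feedback rate is at most $\frac12T\log M'\le\beta\ell$. Letting $\epsilon\to0$ proves the lemma. ∎

*Completion of the proof of Theorem 4.* Let $\Gamma_D$ be the additive group generated by the monomials of degree at most $D$ in the gains. It is free abelian, of rank $\tau_D\le(D+1)^{K^2}$. Since this growth is polynomial, for every $\epsilon>0$ there is a $D$ with $\tau_{D+1}\le(1+\epsilon)\tau_D$.

Fix a basis of $\Gamma_D$, and let $\mathcal X$ consist of the points with coordinates in $\{1,\dots,Q\}$. Then $|\mathcal X|=Q^{\tau_D}$. Both $\mathcal X$ and $\mathcal Y$ have coordinates $O(Q)$ in a fixed basis of $\Gamma_{D+1}$. Hence $|\mathcal B|=O(Q^{\tau_{D+1}})$, whichever map Lemma 2 supplies.

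Apply Lemma 3 with $M'=M=|\mathcal B|$, and let $Q\to\infty$. This gives $\mathsf{DoF}(1/2)\ge1/(2+2\epsilon)$ for every $\epsilon>0$. ∎

#### 3) The Upper Bound

*Proof of Theorem 3.* The encoders may use the fed-back outputs to arbitrary precision, so we cannot simply quantize the channel. Instead, we condition on the array $\Theta$ of fractional parts of all the outputs. Fix a basis matrix $B_V$ for each subspace, and put
$$\rho(V)=\frac1nH\big(\lfloor B_VX\rfloor\,\big|\,\Theta\big).$$
We show that (1)–(4) hold up to $O(1)$, with constants depending on $\mathbf H$ and on the subspaces involved. A formula involves only finitely many subspaces, so the proof of Theorem 1 then applies unchanged.

We use the fact that an integer array with $O(n)$ entries, each of bounded second moment, has entropy $O(n)$. In particular, if $V\subseteq V'+V''$, then $\lfloor B_{V'}X\rfloor$ and $\lfloor B_{V''}X\rfloor$ determine $\lfloor B_VX\rfloor$ up to $O(n)$ bits. Together with submodularity of entropy, this gives (4). Inequality (3) is proved as before.

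For (2), the sequences $\lfloor Y_k\rfloor$ and $\lfloor y_kX\rfloor$ determine each other up to $O(n)$ bits. The pair $(\lfloor Y_k\rfloor,\Theta)$ determines $Y_k$ exactly. It therefore determines $W_k$, and then $X_k$, up to the Fano term. This gives the first inequality in (2). The second follows from the power constraint.

For (1), we first note that $\Theta$ says little about the messages $W$. Given $W$ and the earlier noise, the $K$ entries of $\Theta[t]$ are independent Gaussians reduced modulo 1. Each has density at most 2. Since $\Theta[t]$ lies in the unit cube, its differential entropy is at most zero. The chain rule gives
$$I(W;\Theta)\le nK.\tag{9}$$

Choose $J$ as in the proof of Theorem 1. There are fixed matrices $G_1,G_2$ such that $\mathbf HX[t]=G_1B_VX[t]+G_2X_J[t]$. Put
$$\hat Y[t]=G_1\lfloor B_VX[t]\rfloor+G_2X_J[t],\qquad E[t]=\lfloor Y[t]\rfloor-\lfloor\hat Y[t]\rfloor .$$
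The entries of $E$ have bounded second moments, so $H(E)=O(n)$.

The variables $W_J$, $\lfloor B_VX\rfloor$, $E$ and $\Theta$ determine all the outputs, by induction on time. The past outputs and $W_J$ give $X_J[t]$, hence $\hat Y[t]$, and then $Y[t]=\lfloor\hat Y[t]\rfloor+E[t]+\Theta[t]$. Fano's inequality and (9) now give
$$nR\dim V-o(n)\le I(W_{J^c};Y\mid W_J)\le I(W;\Theta)+n\rho(V)+H(E)\le n\rho(V)+O(n).$$
This is (1). ∎

**Remark 2.** With unequal rates, the same argument gives $\rho(V)\ge\sum_{k\notin J}R_k-O(1)$. Taking $V=P_k$ shows that $R_j+R_k\le\ell+O(1)$ whenever $j\neq k$ and $h_{kj}\ne0$. For a fully connected channel with $K\ge3$, a sum DoF of $K/2$ therefore forces $1/2$ for each user. So Theorem 4 also decides whether the sum DoF is $K/2$.

#### 4) The Required Feedback Rate

By Theorem 3, a formula for an output line with $N'\ge1$ input lines forces $\beta\ge1/(2N')$ whenever $\mathsf{DoF}(\beta)=1/2$. This bound is tight in the two families below. The second is the symmetric channel, which is not in general position.

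**Theorem 5.**

1. *Let $K\ge5$, let $d\ge1$ be an integer, and put $\theta=2^{1/(2d)}$. Let $\mathbf H_0$ be rational and in general position, with $I+\theta\mathbf H_0$ invertible. Then*
$$\mathbf H=(I-\sqrt2\,\mathbf H_0)(I+\theta\mathbf H_0)^{-1}$$
*has $\mathsf{DoF}(\beta)=1/2$ if and only if $\beta\ge1/(2d)$.*
2. *Let $K\ge4$, $h_{kk}=1$, and $h_{kj}=g\notin\{0,1\}$ for $j\ne k$. If $\beta\ge1/(2K)$, then $C_{sym}=\ell/2+O(1)$, with a constant depending on $K$ and $g$. If $g$ is rational and $\beta<1/(2K)$, then $\mathsf{DoF}(\beta)<1/2$.*

*Proof of part 1.* Change coordinates to $u=(I+\theta\mathbf H_0)^{-1}X$, and put $v=\mathbf H_0u$. The inputs and noiseless outputs are
$$X_k=u_k+\theta v_k,\qquad Y_k=u_k-\sqrt2\,v_k.$$
In these coordinates the planes are those of $\mathbf H_0$. By Lemma 1, $\mathcal L$ consists of the subspaces that are rational in $u$.

For the converse, extend the forms $u_1,v_1$ to a rational basis $\xi_1,\dots,\xi_K$. In the notation of Appendix A, $\langle x_1\rangle=[1,2,-\theta]$ and $\langle y_1\rangle=[1,2,\theta^d]$. Identity (10) forms a product using each factor once. With one factor rational, it also changes signs and moves a coefficient between index pairs. So $\langle y_1\rangle$ has a formula with exactly $d$ input lines, and Theorem 3 applies.

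For achievability, let $\phi$ be a $\mathbb Q$-linear map of $\mathbb R$ with $\phi(\theta^j)=\theta^j$ for $0\le j<d$ and $\phi(\theta^j)=-\theta^j$ for $d\le j<2d$. Applying $\phi$ to each coordinate of $u$ defines a local map, since $\mathbf H_0$ is rational. On $\mathbb Q(\theta)$ we have $\phi(\sqrt2z)=-\sqrt2\phi(z)$. Thus
$$Y_k'=\phi(u_k+\sqrt2\,v_k),\qquad X_k'=\phi(X_k)+\theta\phi(v_k)-\phi(\theta v_k).$$
The first equation shows that $\gamma_k$ is injective on $\mathbb Q(\theta)$. The map $z\mapsto\theta\phi(z)-\phi(\theta z)$ vanishes on every basis element except $\theta^{d-1}$ and $\theta^{2d-1}$. So the second equation shows that $\nu_k$ has rank at most 2 on $\mathbb Q(\theta)$.

Let $\mathcal X$ consist of the combinations of $1,\theta,\dots,\theta^{2d-1}$ with coefficients in $\{1,\dots,Q\}$. For a sufficiently large constant $C$, Lemma 3 applies with $M'=CQ^2$ and $M=(M')^d$. Since $|\mathcal X|=Q^{2d}$, letting $Q\to\infty$ proves the claim.

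*Proof of part 2.* Let $S=\sum_jX_j$, so that $Y_k=(1-g)X_k+gS+Z_k$. We use blocks of $2K$ slots. In slot $j\le K$, every transmitter sends a fresh symbol, uniform on $[-c\sqrt{\mathsf{SNR}},c\sqrt{\mathsf{SNR}}]$. Only receiver $j$ feeds back this slot. It clips its output to the noiseless range and rounds it to an integer. For small $c$ and large $\mathsf{SNR}$, this takes at most $\ell$ bits.

Transmitter $j$ then knows $S[j]$ with bounded mean square error. It sends this estimate in slot $K+j$, while the other transmitters are silent. Every receiver hears the estimate, cancels $S[j]$, and obtains its own symbol with bounded mean square error. Each symbol therefore carries $\ell-O(1)$ bits of mutual information. An outer code achieves $\ell/2-O(1)$ with feedback rate $\ell/(2K)$.

For the converse, put $\sigma=\sum_jx_j$. Then $P_k=\langle x_k,\sigma\rangle$ and $\langle\sigma\rangle=P_1\cap P_2$. In $L/\langle\sigma\rangle$, the planes become $K$ lines whose generators sum to zero. Since $K-1\ge3$, the rows $x_1,-x_2,\dots,-x_{K-1}$ form a frame there, in the sense of Appendix A. Hence every rational subspace containing $\sigma$ belongs to $\mathcal L$.

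Let $f=x_1+gx_2$ and $f'=x_3+\dots+x_K$. Then
$$\langle f\rangle=(\langle x_1\rangle+\langle x_2\rangle)\cap\langle f,\sigma\rangle,\qquad \langle f'\rangle=\Big(\sum_{j\ge3}\langle x_j\rangle\Big)\cap\langle f',\sigma\rangle .$$
Since $g\ne1$, we have $\sigma\notin\langle f,f'\rangle$, and so $\langle y_1\rangle=(\langle f\rangle+\langle f'\rangle)\cap P_1$. For rational $g$, this is a formula with exactly $K$ input lines. Theorem 3 completes the proof. ∎

Thus every fixed rational cross gain stays in outage for $\beta<1/(2K)$. At $\beta=1/(2K)$, every fixed gain other than $0$ and $1$ has a bounded gap.

#### 5) Comparison to Literature

The results of [9], [10] assume independent inputs, and their converses use sumset inequalities. Feedback makes the inputs dependent. Theorem 3 replaces independence by inequality (1), whose proof extends the recursive reconstruction of inputs used in [3], [5]. We know of no earlier converse that detects the arithmetic of the gains in the presence of feedback.

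Our two-slot structure follows [3], [5], [12], [13], and recovering the common sum in the symmetric channel is an idea of [5]. The schemes in [12]–[14] are linear over the signal field. The new element is the additive map of Lemma 2, together with the proof that it exists whenever any code reaches $1/2$ DoF. The monomial constellations come from [7], [8], [10]. The weights in Lemma 3 are a finite version of Marstrand's projection argument [15].

Subfield structure was used for finite-field alignment without feedback in [16]. The closest recent analogue of our dichotomy is due to Sun [17]. For a distributed computation problem, he shows that the cut-set bound is attained exactly when a cross-ratio lies outside the prime subfield, using the Frobenius map for achievability. The coordinate construction in Appendix A is the classical one of von Staudt and von Neumann [18]. Appendix B uses the entropic Balog–Szemerédi–Gowers argument of [19] and the polynomial Freiman–Ruzsa theorem of [20].

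## IV. Conclusions

For five or more users and gains in general position, we have found a necessary and sufficient condition for feedback to give each user half of the interference-free rate. Whenever some code attains this rate, a two-round additive scheme attains it too. The condition fails at rational gains, so feedback cannot remove the dependence of interference alignment on arithmetic. We have also determined the minimum feedback rate for the deterministic model and for two Gaussian families, including the symmetric channel.

Three questions remain. Outside general position, our upper bound still holds, but we have no matching scheme in general. When the condition fails, we prove a strict loss but do not determine the DoF. Finally, we do not know whether an analogue of (6) gives the minimum feedback rate for all Gaussian channels in general position.

## Appendix A: Proof of Lemma 1

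**Frames.** This paragraph and the next use only that $\mathcal L$ is closed under sums and intersections. A *frame* consists of $s\ge3$ matrices $\xi_i$, each with $r$ rows, such that their rows together form a basis of the space, and all $Q_i=\langle\xi_i\rangle$ and $\langle\xi_1-\xi_j\rangle$ belong to $\mathcal L$. For an $r\times r$ matrix $a$, put $[i,j,a]=\langle\xi_i-a\xi_j\rangle$. For distinct $i,j,l$, comparing coefficients gives
$$[i,l,ab]=\big([i,j,a]+[j,l,b]\big)\cap(Q_i+Q_l).\tag{10}$$
Hence every $[i,j,I]$ belongs to $\mathcal L$. Also, the set $\mathcal A=\{a:[i,j,a]\in\mathcal L\}$ does not depend on $(i,j)$, and it is closed under products. It contains the inverses of its invertible elements, since $[i,j,a]=[j,i,a^{-1}]$.

For $f=\xi_i-\sum_{j\ne i}a_j\xi_j$ and $Q^{ij}=\sum_{l\ne i,j}Q_l$, we have
$$\langle f\rangle=\bigcap_{j\ne i}\big([i,j,a_j]+Q^{ij}\big),\qquad [i,j,a_j]=\big(\langle f\rangle+Q^{ij}\big)\cap(Q_i+Q_j).\tag{11}$$
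So $\langle f\rangle\in\mathcal L$ if and only if all $a_j\in\mathcal A$. The identities
$$[i,j,a+b]=\big(\langle\xi_i-a\xi_j-b\xi_l\rangle+[l,j,I]\big)\cap(Q_i+Q_j),$$
$$\langle\xi_i-\xi_j+\xi_l\rangle=\big([i,j,I]+Q_l\big)\cap\big(Q_i+[j,l,I]\big)$$
show that $\mathcal A$ is closed under sums and contains $-I$. Thus $\mathcal A$ is a ring. If it is a division ring, then (11) puts every $\langle\sum_ia_i\xi_i\rangle$ with $a_i\in\mathcal A$ in $\mathcal L$.

Suppose that $r=1$, so that $\mathcal A$ is a field. Write any $V\in\mathcal L$ in reduced echelon form in the basis $\xi_i$. The row with pivot $i$ spans
$$V\cap\Big(Q_i+\sum_{j\text{ not a pivot}}Q_j\Big)\in\mathcal L,$$
so its coefficients lie in $\mathcal A$ by (11). A frame with $r=1$ therefore gives parts 1 and 2 of the lemma, with $\mathbb D=\mathcal A$.

**Linked lines.** Call two lines of $\mathcal L$ *linked* if they are equal or their sum contains a third line of $\mathcal L$. This relation is transitive. For three coplanar lines the claim is immediate. Otherwise, let $\lambda_{12}$ and $\lambda_{23}$ be the third lines linking $\lambda_1$ to $\lambda_2$ and $\lambda_2$ to $\lambda_3$. Then $(\lambda_{12}+\lambda_{23})\cap(\lambda_1+\lambda_3)$ links $\lambda_1$ to $\lambda_3$.

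The members of a minimal dependent set of at least three lines are linked, because the sum of any two meets the sum of the rest in a third line. If mutually linked lines span $L$, then a basis chosen among them can be scaled to a frame with $r=1$.

**Odd $K=2m+1$.** For each set $S$ of $m+1$ users, (G1) gives a relation
$$\sum_{k\in S}f_{S,k}=0,\qquad 0\ne f_{S,k}\in P_k,$$
which is unique up to scale. The lines $\langle f_{S,k}\rangle=P_k\cap P_{S\setminus\{k\}}$ belong to $\mathcal L$. For fixed $S$, they form a minimal dependent set of $m+1\ge3$ lines. For fixed $k$, (G2) shows that they are $\binom{2m}{m}\ge6$ distinct lines in $P_k$. So all these lines are linked, and they span $L$. This gives a frame with $r=1$.

**Even $K=2m$.** By (11) applied to $P_{m+1}$, the matrices $\xi_1,\dots,\xi_m$ in (G2) form a frame with $r=2$. By (G1) and (11), each $P_k$ with $k>m$ equals $\langle\xi_1-\sum_{j\ge2}a_{kj}\xi_j\rangle$ with all $a_{kj}\in\mathcal A$. If $\mathcal A$ is a division ring, we take $\mathbb D=\mathcal A$, and part 1 follows.

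The matrices $a_2,a_3\in\mathcal A$ have no common eigenvector over the algebraic closure, since their commutator would annihilate it. By Burnside's theorem, $\mathcal A$ spans all $2\times2$ matrices over $\mathbb F$.

Now suppose that $\mathcal A$ contains a nonzero singular matrix $c$. Then $Q_1\cap[1,2,c]$ is a line $\langle w\xi_1\rangle$ of $\mathcal L$. Whenever $\langle w\xi_i\rangle\in\mathcal L$, $a\in\mathcal A$ and $wa\ne0$, the lines
$$\langle wa\xi_j\rangle=\big(\langle w\xi_i\rangle+[i,j,a]\big)\cap Q_j,\qquad \langle w\xi_i-wa\xi_j\rangle=\big(\langle w\xi_i\rangle+Q_j\big)\cap[i,j,a]$$
belong to $\mathcal L$. So all the lines $\langle wa\xi_j\rangle$ are linked. They span $L$, because $\mathcal A$ spans all matrices. Again we obtain a frame with $r=1$.

**Part 3.** For even $K$ and finite $\mathbb F$, the noncommutative ring $\mathcal A$ is not a division ring, by Wedderburn's theorem. For even $K$ and rational $\mathbf H$, choose the $\xi_i$ rational. Then $\mathcal A$ is a $\mathbb Q$-subspace of the rational $2\times2$ matrices that spans the real ones. It therefore contains all rational matrices, and it is not a division ring. Thus $r=1$ is possible in both cases, for either parity of $K$.

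For rational $\mathbf H$, every member of $\mathcal L$ is rational, so the frame with $r=1$ can be chosen rational. Its field contains $\mathbb Q$, so $\mathcal L$ contains every rational subspace. ∎

**General position is generic.** Each condition is Zariski open on $K$-tuples of real planes, and is invariant under a change of basis. Condition (G1) holds for generic planes. For odd $K$, the space $P_A\cap P_B$ in (G2) has codimension two, so a generic $P_k$ meets it only in zero. For even $K$, the matrices $a_2,a_3$ can be prescribed freely.

Finally, generic planes with generic bases $(x_k,y_k)$ have independent rows $x_k$. After a change of basis, they are therefore the planes of a channel matrix. So the conditions hold on a nonempty Zariski open set of matrices.

## Appendix B: Converse of Theorem 2

For random variables in a finite abelian group, let
$$d[A;B]=H(A'-B')-\tfrac12H(A')-\tfrac12H(B'),$$
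where $A',B'$ are independent copies of $A,B$. We use the following theorem of Gowers, Green, Manners and Tao [20]. *In a finite abelian group of exponent $p$, every random variable $A$ admits a subgroup $U$ with $d[A;\mathrm{Unif}(U)]\le Cp^3\,d[A;A]$, where $C$ is absolute.*

Note that $d[A;\mathrm{Unif}(U)]=H(A\bmod U)+\frac12(\log|U|-H(A))$. Hence both $H(A\bmod U)$ and $\log|U|-H(A)$ are at most $2d[A;\mathrm{Unif}(U)]$.

Suppose that $C_{sym}=\ell/2$ with finite $C_{FB}$. We must show that $\beta^*\ell\le C_{FB}$. Fix $\epsilon>0$, and take a sufficiently long reliable code with $R\ge\ell/2-\epsilon$. Put $\kappa=n\ell/2$. We write $\lesssim$ and $\approx$ for relations that hold up to $O(n\epsilon)$, with constants depending only on $\mathbf H$ and $q$. Since $\mathcal L$ is finite, (1)–(3) and (5) give
$$H(B_VX)\approx\kappa\dim V\ \ (V\in\mathcal L),\qquad H(Y_k)\approx2\kappa,\qquad H(X_k)\lesssim\kappa+nC_{FB}.\tag{12}$$

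**Finding a subgroup.** Put $u=\xi_1X$ and $v=\xi_2X$. Introduce $T$, conditionally independent of $X$ given $v$, such that $(T,v)$ has the law of $(u-v,v)$. By (12),
$$I(T;X)=I(u-v;v)\approx0.$$
Let $v_0,v_1$ be conditionally independent copies of $v$ given $T$. Each pair $(T+v_i,v_i)$ has the law of $(u,v)$. The difference $v_0-v_1$ is a function of $(v_0,v_1)$, and also of $(T+v_0,T+v_1)$. So its entropy is at most the mutual information of these two pairs, and
$$H(v_0-v_1)\le2H(u)+2H(v)-\big(2H(u,v)-H(u-v)\big)\approx\kappa .$$
Also $H(v\mid T)\approx\kappa$. Apply the cited theorem to the law of $v$ given each value of $T$, and average. We obtain subgroups $U_T\subseteq\mathbb F^n$ with
$$H(v\bmod U_T\mid T)\lesssim0,\qquad \mathbb E\log|U_T|\lesssim\kappa .$$

**Extending to all coordinates.** For any two functions $A,B$ of $X$ with values in $\mathbb F^n$,
$$H(A\bmod U_T\mid T)\le H\big((A-B)\bmod U_T\mid T\big)+I(A;B)+I(T;X).\tag{13}$$
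Indeed, additionally conditioning on $B$ lowers the left side by at most $I(A;B\mid T)\le I(A;B)+I(T;X)$.

Call a $\mathbb D$-combination $f$ of the $\xi_i$ *small* if $H(fX\bmod U_T\mid T)\lesssim0$. Suppose that $f,f'$ are linearly independent $\mathbb D$-combinations and that $f'$ is small. Apply (13) with $A=fX$ and $B=(f-f')X$. By (12), $I(A;B)\approx0$, so $f$ is small. Starting from $\xi_2$, at most two such steps show that every $\mathbb D$-combination is small.

Replace $U_T$ by $\bigcap_{a\in\mathbb D\setminus\{0\}}aU_T$, which is a $\mathbb D$-subspace. Every $a^{-1}\xi_i$ was small for the original subgroups. So $w=(\xi_1X,\dots,\xi_KX)$ satisfies
$$H(w\bmod U_T^K\mid T)\lesssim0 .$$
Since $H(w\mid T)\approx K\kappa$, it follows that $\mathbb E\log|U_T|\approx\kappa$.

Now fix $f\in L$. Given $T$ and the coset of $w$, the variable $fX$ takes at most $|f(U_T)|$ values. Given $fX$ as well, $w$ takes at most $|U_T|^K/|f(U_T)|$ values. These two counts give
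$$\mathbb E\log|f(U_T)|\approx H(fX\mid T)\approx H(fX).\tag{14}$$

**Making the space admissible.** Let $U$ be a Cartesian product of $M$ of the spaces $U_\tau$, with multiplicities approximating the law of $T$. For large $M$, (12) and (14) give
$$\frac{\log|U|}{M}\approx\kappa,\qquad \frac{\log|y_k(U)|}{M}\approx2\kappa,\qquad \frac{\log|x_k(U)|}{M}\lesssim\kappa+nC_{FB}.$$
In a basis of $P_k$ over $\mathbb D$, the row $y_k$ defines a $\mathbb D$-linear map on $U^2$. Its kernel has logarithmic size $O(Mn\epsilon)$. Let $U''$ be the span of both coordinates of all $K$ kernels, and let $U'$ be a complement of $U''$ in $U$.

Then $U'$ is admissible, $\frac1M\log|U'|\approx\kappa$, and $x_k(U')\subseteq x_k(U)$. Substituting $U'$ in (6) and letting $\epsilon\to0$ gives $\beta^*\le C_{FB}/\ell$. ∎

## References

[1] M. Ashraphijuo, V. Aggarwal, and X. Wang, "On the symmetric $K$-user interference channels with limited feedback," arXiv:1403.0957.

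[2] R. Etkin, D. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.

[3] C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, 2011.

[4] A. Vahid, C. Suh, and A. S. Avestimehr, "Interference channels with rate-limited feedback," *IEEE Trans. Inf. Theory*, 2012.

[5] S. Mohajer, R. Tandon, and H. V. Poor, "On the feedback capacity of the fully connected $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2013.

[6] O. Ordentlich, U. Erez, and B. Nazer, "The approximate sum capacity of the symmetric Gaussian $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2014.

[7] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[8] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

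[9] R. Etkin and E. Ordentlich, "The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, 2009.

[10] R. Gül, D. Stotz, S. A. Jafar, H. Bölcskei, and S. Shamai, "Canonical conditions for $K/2$ degrees of freedom," arXiv:2006.02310.

[11] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, 2009.

[12] D. Papailiopoulos, C. Suh, and A. G. Dimakis, "Feedback in the $K$-user interference channel," *Proc. IEEE ISIT*, 2012.

[13] V. Ntranos, V. R. Cadambe, B. Nazer, and G. Caire, "Feedback interference alignment: Exact alignment for three users in two time slots," arXiv:1210.0293.

[14] Q. Geng, S. Kannan, and P. Viswanath, "Interactive interference alignment," arXiv:1211.0985.

[15] J. M. Marstrand, "Some fundamental geometrical properties of plane sets of fractional dimensions," *Proc. London Math. Soc.*, 1954.

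[16] S. R. Krishnamurthy and S. A. Jafar, "On the capacity of the finite field counterparts of wireless interference networks," *IEEE Trans. Inf. Theory*, 2014.

[17] H. Sun, "Capacity meets the four subspace problem: Distributed linear computation and the cross-ratio," arXiv:2610.42023.

[18] J. von Neumann, *Continuous Geometry*. Princeton University Press, 1960.

[19] T. Tao, "Sumset and inverse sumset theory for Shannon entropy," *Combin. Probab. Comput.*, 2010.

[20] W. T. Gowers, B. Green, F. Manners, and T. Tao, "Marton's conjecture in abelian groups with bounded torsion," arXiv:2404.02244.
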